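# The heat trace formula on infinite metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostrykin, Potthoff and Schrader expressed the heat trace of a finite metric graph with energy-independent vertex conditions as a sum over periodic orbits. We extend their formula to infinite graphs of finite total length, allowing loops, unbounded degrees, finitely many leads and energy-dependent vertex conditions. The Euler characteristic is replaced by a sum of local terms, given in the standard case by effective resistances. The orbit series can diverge absolutely. For standard vertex conditions without leads we determine exactly which multiplicative summation schemes give the heat trace. We also prove a path expansion of the heat kernel with no bounds on degrees or edge lengths.

## 1. Known results and what is new

Let $g_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. Extending Roth [Ro], Kostrykin, Potthoff and Schrader [KPS, Theorem 4.1] proved
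$$
\operatorname{tr}(e^{-tH}-e^{-tH_0})=\frac{L}{\sqrt{4\pi t}}+\frac{\operatorname{tr}\sigma+|E|}{4}+\sum_{\gamma\text{ primitive}}\ \sum_{p\ge1}W_\gamma^p\,\ell_\gamma\,g_t(p\ell_\gamma).\tag{1}
$$
Here the graph is finite and has no loops, and its vertex scattering matrix $\sigma$ is independent of the energy. The number $L$ is the total length of the internal edges, and $H_0$ is the Dirichlet Laplacian on the set $E$ of leads.

The strongest later results that I know are the following.

* **Finite graphs.** Bolte and Endres [BE] proved the trace formula for all self-adjoint vertex conditions on compact graphs. Edge potentials are treated in [RS], and small-time asymptotics with potentials and leads in [BER]. Borthwick, Harrell and Jones [BHJ] localised Roth's formula to one edge.
* **Heat kernels on infinite graphs.** Cattaneo [Ct] and Becker, Gregorio and Mugnolo [BGM] extended Roth's path expansion. The setting of [BGM] requires bounded degrees and edge lengths bounded above and below. This excludes every infinite graph of finite length.
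* **Traces on infinite graphs.** Egger and Steiner [ES] treated one decoupled family of intervals. Deitmar [De] constructed Ihara zeta functions for summable edge weights. The weights $e^{-\kappa a_e}$ that occur here tend to $1$, so his theory does not apply.

Infinite graphs of finite length have discrete spectrum [Ca], but to my knowledge no trace formula was known for them. There are three obstacles: the orbit series can diverge absolutely, the constant in (1) can diverge, and the Laplacian has many self-adjoint realisations [KMN].

Theorem 1 overcomes all three. It contains (1) and gives the heat trace formula for every self-adjoint Laplacian on a finite graph, including the compact case of [BE]. Theorem 2 removes the bounds on degrees and lengths from the heat kernel expansion. Theorem 3 shows that, for standard conditions, our hypothesis on the summation scheme is necessary. Edge potentials are not considered.

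## 2. Statement of the results

### Operators

Let $G$ be a connected, countable, locally finite metric graph. It has vertices $V$, internal edges $I$ of lengths $a_e\in(0,\infty)$, and leads (half-lines) $E$. Loops and multiple edges are allowed. Put $L=\sum_{e\in I}a_e$.

Let $B$ be the set of edge ends, $B_v$ the ends at a vertex $v$, and $B_e$ the ends of an edge $e$. For an end $b$ of an internal edge $e$, let $\bar b$ be the other end and put $a_b=a_e$. On a lead put $\bar b=b$ and $a_b=\infty$.

At each vertex fix an orthogonal projection $Q_v$ in $\mathbb C^{B_v}$ and a Hermitian matrix $\Lambda_v=Q_v\Lambda_vQ_v$. Let
$$X=\{u\in\mathbb C^B: u|_{B_v}\in\operatorname{ran}Q_v\text{ for all }v\}.$$
Consider the edgewise $H^1$ functions $f$ that vanish outside finitely many edges and whose vector $u$ of boundary values lies in $X$. The Friedrichs Laplacian $H$ is the operator of the closure of the form
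$$\int_G|f'|^2+\sum_v\langle u,\Lambda_vu\rangle .$$
Inner products are linear in the second argument. On a finite graph every self-adjoint Laplacian arises in this way [Ku]. Non-local conditions are included by merging vertices.

Call $v$ *ordinary* if $\Lambda_v\ge0$ and $\operatorname{ran}Q_v$ is zero or is spanned by a vector with entries of modulus one. This covers standard (Kirchhoff), Dirichlet, magnetic and repulsive $\delta$ conditions.

**Standing assumption.** All but finitely many vertices are ordinary. The others, called *exceptional*, carry arbitrary $Q_v,\Lambda_v$.

Fix $\eta\ge1$ such that
$$\eta\tanh(\eta a_b/2)\ge4\|\Lambda_v\|,\qquad e^{-\eta a_b/2}\le\tfrac12\qquad(v\text{ exceptional},\ b\in B_v).\tag{2}$$
Let $\Omega=\{\operatorname{Re}\kappa>\eta\}$. The scattering matrix at energy $-\kappa^2$ is
$$\sigma=\bigoplus_v\sigma_v,\qquad\sigma_v(\kappa)=2\kappa(\kappa+\Lambda_v)^{-1}Q_v-1 .$$
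Write
$$\langle F\rangle_t=\frac1{2\pi i}\int_{\operatorname{Re}\kappa=2\eta}e^{t\kappa^2}F(\kappa)\,d\kappa .$$
This is the inverse Laplace transform of $F(\kappa)/2\kappa$ in the variable $\kappa^2$. In particular $\langle e^{-\kappa\ell}\rangle_t=g_t(\ell)$, and $\langle(\kappa+\lambda)^{-1}\rangle_t=\frac12e^{t\lambda^2}\operatorname{erfc}(\lambda\sqrt t)$ for $\lambda>-\eta$.

### Paths

A path with $N$ steps is a sequence $\gamma=(b_1,\dots,b_N)$ of ends of internal edges such that $\bar b_i$ and $b_{i+1}$ lie at the same vertex. Put
$$\ell_\gamma=\sum_ia_{b_i},\qquad w_\gamma=\prod_{i<N}\sigma_{b_{i+1}\bar b_i}.$$
The path is *closed* if $N\geq1$ and $\bar b_N$ and $b_1$ lie at the same vertex. In that case put
$$W_\gamma=\sigma_{b_1\bar b_N}w_\gamma,\qquad W^\bullet_\gamma=\sigma'_{b_1\bar b_N}w_\gamma ,$$
where the prime denotes $d/d\kappa$. For $j\in I\cup V$ let $P_j$ be the set of closed paths with $b_1\in B_j$.

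For $b,c\in B$ let $P_{bc}$ be the set of paths from the vertex of $c$ to the vertex of $b$, with weights $W^{bc}_\gamma=\sigma_{b\bar b_N}w_\gamma\sigma_{b_1c}$. We include the empty path, with length $0$ and weight $\sigma_{bc}$.

### Summation schemes

A *cutoff* is a function $\tau:I\to[0,\infty]$ that is bounded away from $0$ outside a finite set. Let $\tau(\gamma)$ be the sum of $\tau$ over the steps of $\gamma$. A *scheme* is a sequence of cutoffs $\tau_n$ tending pointwise to $0$. It defines
$$\sum_\gamma{}^{*}\,x_\gamma=\lim_{n\to\infty}\ \sum_{N}\ \sum_{\gamma\text{ with }N\text{ steps}}e^{-\tau_n(\gamma)}x_\gamma .$$
There are two main examples.

* *Abel schemes:* $\tau_n$ is a constant $\varepsilon_n\to0$.
* *Exhaustions:* $\tau_n=0$ on a finite set $I_n\uparrow I$, and $\tau_n=\infty$ elsewhere. Then $\sum^*$ is the ordinary limit of the sums over paths in $I_n$.

A *tail* is an infinite component $U$ of the graph obtained by deleting a finite nonempty set of vertices and the edges at them. For a vertex $v\in U$ and $r>0$, let $\operatorname{vol}_n(U,v,r)$ be the total length of the ball of radius $r$ about $v$ in $U$, when each edge $e$ is given length $\tau_n(e)$. An edge with $\tau_n(e)=\infty$ counts as two half-lines.

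**Definition.** A scheme is *wide* if $\operatorname{vol}_n(U,v,r)\to\infty$ for every tail $U$ of finite total length in $G$, every vertex $v\in U$ and every $r>0$.

If $G$ has no tail of finite length, every scheme is wide.

### Local constants

Put $(Tu)_b=e^{-\kappa a_b}u_{\bar b}$, so that $T=0$ on leads. For a matrix $Y$ indexed by $B$ and $j\in I\cup E\cup V$, let $Y_j$ be its $B_j\times B_j$ block. Define
$$M_e=\kappa(1-T_e)(1+T_e)^{-1},\qquad M_v=\Lambda_v .$$
Let $\Gamma_{bc}(\kappa)$ be the value of the kernel of $(H+\kappa^2)^{-1}$ at the ends $b,c$, and put $m_j(\kappa)=\operatorname{tr}(M_j\Gamma_j)$. Fix any real $\kappa_0\ge\eta$ and set
$$\chi_j=m_j(\kappa_0)-1\quad(j\in I),\qquad\chi_j=m_j(\kappa_0)\quad(j\in E\cup V).$$

### Results

As in (1), functions of $H_0$ are extended by zero to the internal edges.

**Theorem 1 (trace formula).** Suppose that $L<\infty$, that $E$ is finite and that the scheme is wide. For every $t>0$ the sums
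$$O_e(t)=a_e\sum_{\gamma\in P_e}{}^{*}\,\langle W_\gamma e^{-\kappa\ell_\gamma}\rangle_t\qquad(e\in I),$$
$$O_v(t)=\tfrac12\operatorname{tr}\big[e^{t\Lambda_v^2}\operatorname{erfc}(\sqrt t\Lambda_v)-1\big]-\sum_{\gamma\in P_v}{}^{*}\,\langle W^\bullet_\gamma e^{-\kappa\ell_\gamma}\rangle_t\qquad(v\in V)$$
exist and do not depend on the wide scheme. Put $O_e=0$ for leads. Then $e^{-tH}-e^{-tH_0}$ is trace class and
$$\operatorname{tr}(e^{-tH}-e^{-tH_0})=\frac L{\sqrt{4\pi t}}+\sum_{j\in I\cup E\cup V}\Big(\frac{\chi_j}2+O_j(t)\Big).\tag{3}$$
The sum over $j$ converges absolutely. Moreover:

(a) If $G$ is finite, the orbit sums converge absolutely and $\sum_j\chi_j=\sum_v\operatorname{rank}Q_v-|I|$. If also all $\Lambda_v=0$, then (3) is (1).

(b) If $G$ is infinite and every vertex is standard or Dirichlet, then
$$\operatorname{tr}(e^{-tH}-e^{-tH_0})=\frac L{\sqrt{4\pi t}}+\sum_{e\in I}\Big[\frac12\Big(\frac{\mathsf R_e}{a_e}-1\Big)+a_e\sum_{\gamma\in P_e}{}^{*}\,W_\gamma\,g_t(\ell_\gamma)\Big].\tag{4}$$
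Here $\mathsf R_e$ is the effective resistance between the endpoints of $e$, when each edge has resistance equal to its length and all Dirichlet vertices are wired together with infinity.

For standard conditions, $1-\mathsf R_e/a_e$ is the probability that the wired spanning forest omits $e$ [BLPS]. On $\mathbb Z^2$ the forest omits an edge of every square, so the two terms in the bracket of (4) cannot be summed separately.

**Theorem 2 (heat kernel).** Let $L$ and $E$ be arbitrary, and let the scheme be wide. For $x\in e$ and $y\in e'$,
$$e^{-tH}(x,y)=\delta_{ee'}g_t(x-y)+\sum_{b\in B_e,\,c\in B_{e'}}\ \sum_{\gamma\in P_{bc}}{}^{*}\,\big\langle W^{bc}_\gamma e^{-\kappa(d(x,b)+\ell_\gamma+d(y,c))}\big\rangle_t,\tag{5}$$
where $d$ is distance along the edge.

**Theorem 3 (necessity).** Suppose that all vertices are standard and that the scheme is not wide.

(a) The expansion (5) fails.

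(b) Suppose also that $L<\infty$ and $E=\emptyset$. Then there are no real numbers $\lambda_k\to\infty$ and constants $C_0,C_e$ such that
$$\sum_ke^{-t\lambda_k}=\frac L{\sqrt{4\pi t}}+C_0+\sum_{e\in I}(C_e+O_e(t))\qquad\text{for all }t>0,$$
with all limits and sums convergent. Thus neither another self-adjoint realisation nor other constants can repair the formula.

**Proposition 4 (wide schemes).**

(a) Let $N_U(v,r)$ be the length of the ball of radius $r$ in $U$ when all edges have length $1$. All Abel schemes are wide if and only if $N_U(v,r)/r\to\infty$ as $r\to\infty$ for every tail $U$ of finite length. In that case the series in Theorems 1 and 2, ordered by number of steps, are even Cesàro summable.

(b) If only finitely many vertices have degree two, there is a wide exhaustion.

For example, (4) holds with Cesàro sums on $\mathbb Z^d$ for $d\ge2$, and on every tree with all degrees at least $3$, for any summable edge lengths. On a ladder of finite length it fails with Cesàro sums but holds along a suitable exhaustion.

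Standard vertices of degree two can be suppressed without changing $H$. An infinite chain of them of finite length becomes one edge with a Dirichlet endpoint. After this reduction, **Theorem 1 applies to every locally finite graph of finite length with standard conditions.**

**Example (some summation method is needed).** Take $\mathbb Z^2$ with standard conditions and any summable lengths. Then $\sum_{\gamma\in P_e}|W_\gamma|g_t(\ell_\gamma)=\infty$ for all $e$ and $t$.

Indeed, a closed path with $N$ steps has $|W_\gamma|=2^{-N}$. Choose disjoint blocks of $2\times3$ vertices, the $m$-th within $O(m)$ steps of $e$. Their total lengths $s_m$ are summable, so $\liminf ms_m=0$. A block has adjacency spectral radius $1+\sqrt2$. Consider the closed paths that traverse $e$, follow a fixed shortest route to block $m$, make a closed path of $2\lfloor1/s_m\rfloor$ steps there, and return by a fixed shortest route. They have length at most $3L+2$. Their total absolute weight is at least
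$$C^{-m}\big((1+\sqrt2)/2\big)^{2\lfloor1/s_m\rfloor},$$
which is unbounded in $m$.

## 3. A uniform bound for the damped series

On $\ell^2(B)$ let $(Ju)_b=u_{\bar b}$, let $D=\operatorname{diag}(e^{-\kappa a_b/2})$, and put $A=JD\sigma D$. Then $T=DJD$.

**Lemma 5.** Let $\theta:I\to\mathbb C$ satisfy $|\theta|\le1$, with $|\theta|$ bounded away from $1$ outside a finite set. Regard $\theta$ as a diagonal operator that vanishes on leads, and put $T_\theta=\theta T$. The series
$$S_\theta=\sum_{N\ge0}\sigma(T_\theta\sigma)^N$$
converges in norm, uniformly on $\Omega$. Each entry $(S_\theta)_{bc}$ is bounded independently of $\theta$ and of $\kappa\in\Omega$.

*Proof.* The matrix $\sigma_v$ is normal. Its eigenvalues have the form $-1$ or $(\kappa-\lambda)/(\kappa+\lambda)$, with $\lambda$ an eigenvalue of $\Lambda_v$. So $\|\sigma_v\|\le1$ at ordinary vertices, and $\|\sigma_v\|\le2$ at exceptional ones by (2). Using (2) again, $\|D\sigma\|\le1$. Hence $\|A\theta x\|\le\|D\theta x\|$ and
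$$\|A\theta\|\le\sup_b|\theta_b|e^{-a_b/2}<1 .$$
Since $\sigma(T_\theta\sigma)^N=\sigma\theta D(A\theta)^{N-1}JD\sigma$ for $N\ge1$, the series converges and
$$S_\theta=\sigma+\sigma\theta D(1-A\theta)^{-1}JD\sigma.\tag{6}$$

Let $x=(1-A\theta)^{-1}\delta_c$. Expanding $\|x-\delta_c\|^2=\|A\theta x\|^2$ gives
$$2\operatorname{Re}x_c-1=\|x\|^2-\|A\theta x\|^2\ge\sum_b\big(1-|\theta_b|^2e^{-a_b\operatorname{Re}\kappa}\big)|x_b|^2.\tag{7}$$
Thus $(1-e^{-a_b})|x_b|^2\le2|x_c|$ for all $b$. Taking $b=c$ bounds $x_c$, and then every $x_b$ is bounded. The rows and columns of $\sigma$ have finite support, so (6) gives the claim. ∎

For $\theta=e^{-\tau}$, expanding the matrix products gives
$$
\begin{aligned}
(S_\theta)_{bc}&=\sum_{\gamma\in P_{bc}}e^{-\tau(\gamma)}W^{bc}_\gamma e^{-\kappa\ell_\gamma},\\
\operatorname{tr}(T_\theta S_\theta)_e&=\sum_{\gamma\in P_e}e^{-\tau(\gamma)}W_\gamma e^{-\kappa\ell_\gamma},\\
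\operatorname{tr}\big[\sigma_v'(T_\theta+T_\theta S_\theta T_\theta)_v\big]&=\sum_{\gamma\in P_v}e^{-\tau(\gamma)}W^\bullet_\gamma e^{-\kappa\ell_\gamma}.
\end{aligned}\tag{8}
$$
The sums are ordered by number of steps. In the second line, closed paths have been rotated by one step.

## 4. Removing the cutoff

### Energy

We use the usual reduction to boundary values; compare [EKMN]. For $u\in X$ put
$$\mathcal E_\kappa(u)=\sum_j\langle u,M_j(\kappa)u\rangle,$$
and let $\mathcal E^+_\kappa$ be the same sum without the exceptional vertices.

On an internal edge, $M_e/\kappa$ has eigenvectors $(1,\pm1)$ and eigenvalues $\tanh(\kappa a_e/2)$ and $\coth(\kappa a_e/2)$. For $\operatorname{Re}\kappa\ge\eta$ both have real part at least $\tanh(\eta a_e/2)$. On a lead $M_e/\kappa=1$. So (2) gives
$$\frac1{|\kappa|}\sum_{v\text{ exceptional}}|\langle u,\Lambda_vu\rangle|\le\frac14\operatorname{Re}\frac{\mathcal E^+_\kappa(u)}\kappa.\tag{9}$$

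Now let $\kappa\ge\eta$ be real. The *extension* of $u$ is the edgewise $L^2$ solution $f$ of $f''=\kappa^2f$ with boundary values $u$. On each edge it minimises $\int_e(|f'|^2+\kappa^2|f|^2)$, and the minimum is $\langle u,M_eu\rangle$. On an internal edge,
$$\langle u,M_eu\rangle=\frac{\kappa|u_b-u_{\bar b}|^2}{\sinh\kappa a_e}+\kappa\tanh\frac{\kappa a_e}2\,\big(|u_b|^2+|u_{\bar b}|^2\big).\tag{10}$$
By (9), $\frac34\mathcal E_\kappa^+\le\mathcal E_\kappa\le\frac54\mathcal E_\kappa^+$. It also follows that the form defining $H$ is closable and that $H\ge-\eta^2$.

We have
$$\sup_b|u_b|^2\le C\,\mathcal E_\kappa(u).\tag{11}$$
To see this, fix a finite nonempty set $V_0$ containing the exceptional vertices. For the finitely many ends at $V_0$, use the positivity of $M_e$. Any other vertex is joined to $V_0$ by a simple path whose other vertices are ordinary. Its length is at least that of the shortest edge at $V_0$. Since $|f|$ is continuous at ordinary vertices, the Sobolev inequality on this path gives (11).

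Let $X_0$ be the closure in $\mathcal E_\kappa$ of the finitely supported vectors of $X$. The form domain of $H+\kappa^2$ is the orthogonal sum of $\bigoplus_eH^1_0(e)$ and the extensions of $X_0$. In particular $X_0$ does not depend on $\kappa$. This decomposition has two further consequences.

First, $\Gamma\delta_c$ is the unique $u\in X_0$ such that
$$\mathcal E_\kappa(\varphi,u)=\overline{\varphi_c}\quad\text{for all finitely supported }\varphi\in X.\tag{12}$$

Second, let $R=(H+\kappa^2)^{-1}$, and let $R_D$ be the resolvent with Dirichlet conditions at all edge ends. Then $R-R_D$ has kernel $\sum_{b,c}h_b(x)\Gamma_{bc}h_c(y)$, where $h_b$ is the extension of $\delta_b$.

Define $S$, block by block, by
$$2\kappa\Gamma=(1+T)+(1+T)S(1+T).\tag{13}$$
Then for $x\in e$ and $y\in e'$,
$$2\kappa R(x,y)=\delta_{ee'}e^{-\kappa|x-y|}+\sum_{b\in B_e,\,c\in B_{e'}}e^{-\kappa d(x,b)}S_{bc}\,e^{-\kappa d(y,c)}.\tag{14}$$
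Indeed, after subtracting $2\kappa R_D(x,y)$, both sides solve $f''=\kappa^2f$ in each variable. By (13) they have the same boundary values.

The next lemma is a version of the description of $H^1_0$ by graph ends in [KMN].

**Lemma 6.** A vector $u\in X$ of finite energy lies in $X_0$ if and only if $\{b:|u_b|>\delta\}$ is finite for every $\delta>0$.

*Proof.* Necessity follows from (11). Conversely, let $\pi_\delta$ be the nearest-point projection of $\mathbb C$ onto the closed disc of radius $\delta$ about $0$. Put $u^\delta_b=\pi_\delta(u_b)$ at ordinary vertices and $u^\delta_b=0$ at exceptional ones. Then $u-u^\delta$ lies in $X$ and is finitely supported.

Each term of $\mathcal E_\kappa(u^\delta)$ tends to $0$ with $\delta$. Since $\pi_\delta$ is $1$-Lipschitz, (10) shows that, apart from a fixed finite set of terms, each is at most the corresponding term of $\mathcal E_\kappa(u)$. So $\mathcal E_\kappa(u^\delta)\to0$. ∎

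### Damping as stretching

Fix a real $\kappa>\eta$, an end $c$, and a scheme. Write $\theta_n=e^{-\tau_n}$, $T_n=T_{\theta_n}$ and $S_n=S_{\theta_n}$.

Let $G_n$ be obtained from $G$ by inserting a segment of length $\tau_n(e)/\kappa$ at the midpoint of each internal edge $e$. If $\tau_n(e)=\infty$, cut $e$ there and attach two half-lines. The matrix $T$ of $G_n$ is exactly $T_n$. Let $\mathcal E^n$ be the energy of $G_n$. Its edge part is the bounded operator $M^n=\kappa(1-T_n)(1+T_n)^{-1}$, and it also satisfies (9).

Put
$$s=\frac{(1+T_n)\delta_c}{2\kappa},\qquad\beta=S_ns,\qquad u^n=(1+T_n)\Big(\beta+\frac{\delta_c}{2\kappa}\Big).\tag{15}$$
Thus $2\kappa u^n$ is column $c$ of the right side of (13), with $T_n,S_n$ in place of $T,S$. Let $f_n$ be the extension of $u^n$ to $G_n$.

**Lemma 7.** We have $u^n\in X$, and $\mathcal E^n(\varphi,u^n)=\overline{\varphi_c}$ for all finitely supported $\varphi\in X$. Moreover $\mathcal E^n(u^n)=u^n_c$, and this is bounded in $n$. Every pointwise limit $u$ of a subsequence of $(u^n)$ has finite energy and satisfies (12).

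*Proof.* Let $\alpha=s+T_n\beta$. Then $\beta=\sigma\alpha$ and
$$u^n=\alpha+\beta=2\kappa(\kappa+\Lambda)^{-1}Q\alpha .$$
Hence $u^n\in X$ and $\Lambda u^n=\kappa Q(\alpha-\beta)$. Also
$$M^nu^n=\kappa(1-T_n)\Big(\beta+\frac{\delta_c}{2\kappa}\Big)=\delta_c+\kappa(\beta-\alpha).$$
Adding these identities and pairing with $\varphi$ gives the stated equation.

Since $u^n\in\ell^2(B)$, we may take for $\varphi$ its restrictions to increasing finite sets of vertices and pass to the limit. This gives $\mathcal E^n(u^n)=u^n_c$, which is bounded by Lemma 5. The last assertion follows from Fatou's lemma and from $\tau_n\to0$. ∎

The next lemma describes the only way in which the limit can fail to be the Friedrichs Green function.

**Lemma 8.** Suppose that $u^n\to u$ pointwise along a subsequence, and that $u\notin X_0$. Then there are a tail $U$ of finite length, a vertex $v\in U$ and $\delta,r>0$ such that, for large $n$ in the subsequence,
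$$\int_{\text{inserted part of }G_n}|f_n|^2\ge\frac{\delta^2}\kappa\operatorname{vol}_n(U,v,r).\tag{16}$$

*Proof.* By Lemma 7 and (9), $\int_{G_n}(|f_n'|^2+|f_n|^2)\le C_1$ for all $n$. By Lemma 6 there is $\delta>0$ such that $|u_b|>3\delta$ for infinitely many $b$. Put $\rho=\min(1,\delta^2/C_1)$, and let $f$ be the extension of $u$.

Delete a finite nonempty vertex set, containing the exceptional vertices, so large that $\int(|f'|^2+|f|^2)\le\delta^2\rho$ on what remains. Only finitely many components remain. So some infinite component $U$ contains a vertex $v$ with $|f|(v)>3\delta$.

The function $|f|$ is continuous on $U$. By Cauchy–Schwarz, $|f|\ge2\delta$ on the ball of radius $1$ about $v$ in $U$. This ball therefore has total length at most $\rho/4<1$. If it were not all of $U$, it would contain a simple path of length $1$. Hence $U$ has total length at most $\rho$.

Put $r=\kappa\rho$. Consider the points of the inserted segments of $U$ whose $\tau_n$-distance from $v$ is less than $r$. They form a set of length $\operatorname{vol}_n(U,v,r)/\kappa$. Each is joined to $v$ by a simple path in the stretched $U$ of length at most $\rho+r/\kappa=2\rho$. For large $n$ we have $|f_n|(v)>3\delta$. At all these points, therefore,
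$$|f_n|\ge3\delta-\sqrt{2\rho C_1}\ge\delta .$$
This proves (16). ∎

### Proof of Theorem 2

The left side of (16) is bounded. For a wide scheme, every pointwise limit point of $(u^n)$ therefore lies in $X_0$. By (12) it equals $\Gamma\delta_c$. The sequence is pointwise bounded, so $u^n\to\Gamma\delta_c$. Hence $S_n\to S$ entrywise for every real $\kappa>\eta$.

By Lemma 5 and Vitali's theorem, each entry of $S_n$ converges boundedly on $\Omega$ to a holomorphic extension of the corresponding entry of $S$. By analytic continuation, (13) and (14) hold on $\Omega$.

The Dunford integral gives $e^{-tH}=\langle2\kappa R\rangle_t$. Insert (14), and use (8) and dominated convergence. This yields (5). ∎

The same argument shows that the sums $O_j(t)$ exist and equal $\langle o_j\rangle_t$, where $o_j=0$ for leads and
$$o_e=a_e\operatorname{tr}(TS)_e,\qquad o_v=-\operatorname{tr}\frac{\Lambda_v}{\kappa(\kappa+\Lambda_v)}-\operatorname{tr}\big[\sigma_v'(T+TST)_v\big].\tag{17}$$
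These functions do not depend on the wide scheme.

## 5. Proof of Theorem 1

Assume now that $L<\infty$ and that $E$ is finite. On a finite graph, $\sum_jm_j(\kappa)=\dim X$ for every $\kappa$. The following sum rule replaces this identity.

**Lemma 9.** For $\operatorname{Re}\kappa\ge\eta$,
$$\sum_j|m_j(\kappa)-m_j(\eta)|\le C|\kappa|^4,\qquad\sum_j\big(m_j(\kappa)-m_j(\eta)\big)=0.$$

*Proof.* Give $X_0$ the inner product $\mathcal E_\eta$. Let $\iota_j:X_0\to\mathbb C^{B_j}$ be restriction, and put $\mathbf M_j(\kappa)=\iota_j^*M_j(\kappa)\iota_j$. By (11), the maps $\iota_e$ have uniformly bounded Hilbert–Schmidt norms.

*Step 1: a trace class perturbation.* For an internal edge, $M_e$ extends to $\kappa=0$, where its eigenvalues are $0$ and $2/a_e$. We claim that
$$\|M_e(\kappa)-M_e(0)\|\le C|\kappa|^3a_e.$$
For $|\kappa|a_e\le1$ this follows from Taylor's formula. For $|\kappa|a_e>1$ the left side is at most
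$$|\kappa|\coth(a_e/2)+2/a_e\le5|\kappa|^2\le5|\kappa|^3a_e .$$
Put $\mathbf K_j=\mathbf M_j(\kappa)-\mathbf M_j(\eta)$, which vanishes for vertices. The claim gives $\sum_j\|\mathbf K_j\|_1\le C|\kappa|^3$. The form $\mathcal E_\kappa$ is represented by $1+\mathbf K$, where $\mathbf K=\sum_j\mathbf K_j$.

*Step 2: invertibility.* Unless $j$ is an exceptional vertex, $M_j(\kappa)/\kappa$ has orthonormal eigenvectors independent of $\kappa$. Each eigenvalue $\psi(\kappa)$ is one of $\tanh(\kappa a/2)$, $\coth(\kappa a/2)$, $1$ and $\lambda/\kappa$ with $\lambda\ge0$. All of these have nonnegative real part in the right half-plane. Harnack's inequality gives $\operatorname{Re}\psi(\kappa)\ge\psi(\eta)/(4|\kappa|^2)$. Together with (9), this gives
$$\operatorname{Re}\big(\mathcal E_\kappa(u)/\kappa\big)\ge C^{-1}|\kappa|^{-2}\mathcal E_\eta(u).$$
So $1+\mathbf K$ is invertible and $\|(1+\mathbf K)^{-1}\|\le C|\kappa|$. By (12) and analytic continuation,
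$$m_j(\kappa)=\operatorname{tr}\big[\mathbf M_j(\kappa)(1+\mathbf K)^{-1}\big].\tag{18}$$

*Step 3: cancellation.* Put $Y=\mathbf K(1+\mathbf K)^{-1}$, so that $\|Y\|_1\le C|\kappa|^4$. Then
$$m_j(\kappa)-m_j(\eta)=\operatorname{tr}\big[\mathbf K_j(1+\mathbf K)^{-1}\big]-\operatorname{tr}\big[\mathbf M_j(\eta)Y\big].$$
The first terms have absolute sum at most $C|\kappa|^4$, and their sum is $\operatorname{tr}Y$.

For the second terms, Cauchy–Schwarz and (9) give
$$\sum_j|\langle y,\mathbf M_j(\eta)x\rangle|\le C\|x\|\|y\|,\qquad\sum_j\langle y,\mathbf M_j(\eta)x\rangle=\langle y,x\rangle .$$
Apply this to a singular value expansion of $Y$. The second terms then have absolute sum at most $C\|Y\|_1$, and their sum is also $\operatorname{tr}Y$. ∎

**Trace norm bound.** Let $R_0=(H_0+\kappa^2)^{-1}$, extended by zero. At $\kappa=\eta$ the operator $R-R_D$ is positive. The entries of $\Gamma(\eta)$ are bounded by (11), and $0\le h_b\le1$, with exponential decay on leads. So its trace is at most $C(L+|E|)$. Also $\|R_D(\eta)-R_0(\eta)\|_1\le\sum_{e\in I}a_e^2/6$.

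With $\zeta=\kappa^2-\eta^2$, the resolvent identity gives
$$R(\kappa)-R_D(\kappa)=(1-\zeta R(\kappa))\,\big(R(\eta)-R_D(\eta)\big)\,(1-\zeta R_D(\kappa)),$$
and likewise for $R_D-R_0$. The resolvents are uniformly bounded on $\operatorname{Re}\kappa=2\eta$. Hence $\|R-R_0\|_1\le C|\kappa|^4$ on that line. It follows that $e^{-tH}-e^{-tH_0}$ is trace class, with trace $\langle2\kappa\operatorname{tr}(R-R_0)\rangle_t$.

**Local identities.** We compute edge by edge, in the spirit of [BHJ]. For an internal edge, (13) gives
$$m_e=1+\tfrac12(1-e^{-2\kappa a_e})\operatorname{tr}S_e .$$
Integrating (14) over the diagonal therefore gives
$$2\kappa\int_eR(x,x)\,dx=a_e+\frac{m_e-1}\kappa+o_e.\tag{19}$$
For a lead, $m_e=\frac12(1+S_e)$, and
$$2\kappa\int_e(R-R_0)(x,x)\,dx=\frac{m_e}\kappa.\tag{20}$$

The relations $S=\sigma+\sigma TS=\sigma+ST\sigma$ pass to the limit from $S_n$, because each entry involves only finite sums. They turn (13) into
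$$2\kappa\Gamma=(1+\sigma)+(1+\sigma)(T+TST)(1+\sigma).$$
Now $1+\sigma_v=2\kappa(\kappa+\Lambda_v)^{-1}Q_v$ and $\sigma_v'=2\Lambda_v(\kappa+\Lambda_v)^{-2}$. Multiply the $v$ block by $\Lambda_v/2\kappa^2$ and take the trace. By (17), the result is
$$0=\frac{m_v}\kappa+o_v.\tag{21}$$

**Summation.** Add (19), (20) and (21) over all $j$. The absolute values of the left sides sum to at most $2|\kappa|\,\|R-R_0\|_1$. By Lemma 9, replacing every $m_j(\kappa)$ by $m_j(\kappa_0)$ does not change the total. So on $\operatorname{Re}\kappa=2\eta$,
$$2\kappa\operatorname{tr}(R-R_0)=L+\sum_j\Big(\frac{\chi_j}\kappa+o_j\Big),\qquad\sum_j\Big|\frac{\chi_j}\kappa+o_j\Big|\le C|\kappa|^5 .$$
Applying $\langle\cdot\rangle_t$ term by term proves (3) and its absolute convergence.

**Part (a).** There are at most $(2|I|)^N$ closed paths with $N$ steps. Their weights are at most $C2^N$, and their lengths are at least $N\min_ea_e$. Moving the contour far enough to the right gives absolute convergence. By (18),
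$$\sum_jm_j=\dim X=\sum_v\operatorname{rank}Q_v .$$
If all $\Lambda_v=0$, then $O_v=0$ and $\operatorname{tr}\sigma=2\dim X-2|I|-|E|$. The sum of $a_{b_1}$ over the distinct rotations of a closed path is its primitive length. This gives (1).

**Part (b).** Here $\mathcal E_0(u)=\sum_{e\in I}|u_b-u_{\bar b}|^2/a_e$. If $u$ is finitely supported, every vertex is joined by a simple path to a vertex where $u$ vanishes. So $\sup_b|u_b|^2\le L\,\mathcal E_0(u)$, and this extends to $X_0$ by density.

Thus at $\kappa=0$ the operator $1+\mathbf K$ is injective. By Step 1, $\mathbf K$ is trace class, so $1+\mathbf K$ is invertible. Define $m_j(0)$ by (18). Step 3 then applies at $\kappa=0$, so we may take $\kappa_0=0$ in (3).

For leads and vertices, $m_j(0)=0$. For an internal edge,
$$m_e(0)=\frac1{a_e}\sup_{0\neq u\in X_0}\frac{|u_b-u_{\bar b}|^2}{\mathcal E_0(u)}=\frac{\mathsf R_e}{a_e},$$
by the variational definition of wired resistance. This proves (4). ∎

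## 6. Proof of Proposition 4

**(a)** For an Abel scheme, $\operatorname{vol}_n(U,v,r)=\varepsilon_nN_U(v,r/\varepsilon_n)$. This proves the equivalence.

Apply Lemma 5 with $\theta$ equal to a complex constant $z$, $|z|<1$. It shows that each of our series, ordered by number of steps, has a bounded holomorphic generating function $\Psi(z)$ in the unit disc. If all Abel schemes are wide, $\Psi$ has a radial limit $l$ at $1$.

Cesàro summability now follows by a classical argument, which we recall. By Vitali's theorem, $\Psi(e^{-w/N})\to l$ on $\operatorname{Re}w>0$ as $N\to\infty$. So the boundary functions $y\mapsto\Psi(e^{iy/N})$ tend weak-$*$ to $l$ in $L^\infty(\mathbb R)$, because every limit point has Poisson integral $l$. The $N$-th Cesàro mean is the integral of this boundary function against the rescaled Fejér kernel. These kernels converge in $L^1(\mathbb R)$ to a function of integral one. Hence the means tend to $l$.

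**(b)** We may assume that $G$ is infinite. By Zorn's lemma, choose a maximal family $Z_1,Z_2,\dots$ of vertex-disjoint rays (infinite simple paths). Enumerate the remaining internal edges as $e_1,e_2,\dots$. Either list may be finite. Let $I_n$ consist of $e_1,\dots,e_n$ and the first $3n$ edges of each of $Z_1,\dots,Z_n$.

Let $U$ be a tail of finite length, obtained by deleting a set $V_0$. We first show that $U$ contains a final segment of some $Z_i$. The tail contains a ray, and by maximality every final segment of that ray meets $\bigcup_iZ_i$. So infinitely many vertices of $U$ lie on the rays $Z_i$. If one of them lies on a ray that avoids $V_0$, that ray is contained in $U$. Otherwise they all lie on the finitely many $Z_i$ that meet $V_0$. One of these meets $U$ infinitely often, and so eventually stays in $U$.

Fix $v\in U$. For large $n$, the vertex $v$ is joined within $I_n\cap U$ to $3n-O(1)$ vertices of this final segment. All but $O(1)$ of them carry an end of some edge $e_k$ of $U$. At most $2n$ such ends belong to edges of $I_n$. Each of the others contributes $r$ to the ball. Hence
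$$\operatorname{vol}_n(U,v,r)\ge r\,(n-O(1))\to\infty ,$$
and the exhaustion is wide. ∎

## 7. Proof of Theorem 3

The scheme is not wide. Passing to a subsequence, we may assume that $\operatorname{vol}_n(U,v,r)$ is bounded for some tail $U$ of finite length and some $v,r$. Fix a real $\kappa>2\eta$ and use the notation of Section 4.

**Claim.** There is no subsequence along which $u^n\to\Gamma\delta_c$ pointwise for every $c$.

*Proof.* Let $d_n$ be the $\tau_n$-distance from $v$ in $U$. On the stretched $U$ consider the function $(1-d_n/r)_+$. It is constant on the original half-edges and has slope at most $\kappa/r$ on the inserted segments. Its energy is bounded, because $U$ has finite length and $\operatorname{vol}_n(U,v,r)$ is bounded.

Let $\varphi^n\in X$ be given by its values at the vertices of $U$, and by zero at all other vertices. Then $\varphi^n$ is finitely supported and tends pointwise to the indicator $\mathbf 1_U$. Only finitely many edges leave $U$, so $\mathcal E^n(\varphi^n)\le C$.

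Suppose that $u^n\to u=\Gamma\delta_c$. For finitely supported $g\in X$, Lemma 7 gives
$$\mathcal E^n(u^n-g)=u^n_c-2\operatorname{Re}g_c+\mathcal E^n(g)\longrightarrow\mathcal E_\kappa(u-g)$$
and
$$|\varphi^n_c-\mathcal E^n(\varphi^n,g)|=|\mathcal E^n(\varphi^n,u^n-g)|\le C\,\mathcal E^n(u^n-g)^{1/2}.$$
Let $n\to\infty$, and then let $g\to u$ in $X_0$. We obtain $(\mathbf 1_U)_c=\mathcal E_\kappa(\mathbf 1_U,\Gamma\delta_c)$.

If this holds for every $c$, the finite-energy vector $\mathbf 1_U$ equals its orthogonal projection onto $X_0$. Since $U$ is infinite, this contradicts Lemma 6. ∎

**(a)** By Lemma 5 and Montel's theorem, we may assume that $S_n\to S^\infty$ entrywise on $\Omega$. If (5) held, its Laplace transform in $t$ would give (14) with $S^\infty$ in place of $S$. Then $S^\infty(\kappa)=S(\kappa)$, which contradicts the Claim.

**(b)** Suppose that such a formula holds. We show that no mass remains on the inserted segments in the limit.

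In this part $z$ denotes the variable spectral parameter, and $\kappa$ stays fixed. The matrix $\sigma$ is constant and unitary, so (7) holds for all $\operatorname{Re}z>0$. Put
$$x^n_c(z)=(1-A(z)\theta_n)^{-1}\delta_c,\qquad F^n_c=2(x^n_c)_c-1,\qquad y^n_c=(1-\theta_n^2)^{1/2}x^n_c .$$
By (7), the functions $F^n_c$ are bounded uniformly in $n$ on each half-plane $\operatorname{Re}z\ge\varepsilon$, and
$$\|y^n_c(z)\|^2\le\operatorname{Re}F^n_c(z).\tag{22}$$

Pass to a subsequence along which $F^n_c\to F_c$ locally uniformly for all $c$. Each $F_c$ has nonnegative real part, is real on $(0,\infty)$, and is bounded as $z\to+\infty$. The Herglotz representation therefore takes the form
$$F_c(z)=\int_{[0,\infty)}\frac z{z^2+\lambda}\,d\mu_c(\lambda),\qquad\mu_c\ge0 .$$

Expanding the Neumann series shows that $F^n_b+F^n_{\bar b}=2+2\operatorname{tr}(T_nS_n)_e$ when $B_e=\{b,\bar b\}$. By (8) and dominated convergence,
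$$\frac{a_e}{\sqrt{4\pi t}}+O_e(t)=\frac{a_e}4\int e^{-t\lambda}\,d(\mu_b+\mu_{\bar b})(\lambda).$$
Subtract the assumed formula at time $t+1$ from the formula at time $t$. The constants cancel, and
$$\sum_ke^{-t\lambda_k}(1-e^{-\lambda_k})=\sum_{c\in B}\frac{a_c}4\int e^{-t\lambda}(1-e^{-\lambda})\,d\mu_c(\lambda).$$
By uniqueness of Laplace transforms and positivity, all $\mu_c$ vanish on any open interval in $(0,\infty)$ that contains no $\lambda_k$. So $\operatorname{Re}F_c$ tends to zero continuously on a segment of the imaginary axis.

Choose unit vectors $\xi_n$ with $\langle\xi_n,y^n_c(\kappa)\rangle=\|y^n_c(\kappa)\|$. By (22), the holomorphic functions $\langle\xi_n,y^n_c(z)\rangle$ form a normal family, and each limit $\phi$ satisfies $|\phi|^2\le\operatorname{Re}F_c$. Thus $\phi$ vanishes on a boundary segment. By Schwarz reflection, $\phi\equiv0$. Hence
$$\|y^n_c(\kappa)\|\to0\quad\text{for every }c.\tag{23}$$

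Return to (15). By (6), $JD\beta=(1-A\theta_n)^{-1}JD\sigma s$. The vectors $JD\sigma s$ have bounded entries and are supported in a fixed finite set. Also $D^{-1}$ is bounded, because there are no leads and $a_e\le L$. So (23) implies that $\tilde\beta=\beta+\delta_c/2\kappa$ satisfies $\|(1-\theta_n^2)^{1/2}\tilde\beta\|\to0$.

On a stretched edge $e$ we have $f_n(x)=\sum_{b\in B_e}\tilde\beta_be^{-\kappa d(x,b)}$, with distances measured along that stretched edge. Therefore
$$\int_{\text{inserted part of }G_n}|f_n|^2\le\frac1\kappa\big\|(1-\theta_n^2)^{1/2}\tilde\beta\big\|^2\to0 .$$

On the other hand, $\operatorname{vol}_n(U',v',r')\ge r'$ for every tail $U'$ of finite length and all $v',r'$, because a ray has infinite $\tau_n$-length. So (16) cannot hold along any subsequence. By Lemma 8, every pointwise limit point of $(u^n)$ lies in $X_0$. By Lemma 7 and (12), $u^n\to\Gamma\delta_c$ for every $c$. This contradicts the Claim. ∎
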